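\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\DeclareMathOperator{\E}{\mathbb{E}}

\begin{document}
\title{Average and Worst-Case Awake Complexity\\ of MIS and Maximal Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ghaffari and Portmann [SPAA 2022] gave $O(\log n)$-round distributed algorithms with $O(1)$ node-averaged awake complexity for maximal independent set (MIS) and for approximating maximum matching and minimum vertex cover. They left two questions: can the worst-case awake complexity be pushed below the round complexity, and does \emph{maximal} matching have low awake complexity in any sense? Later work answered the first question for MIS, but only with slower algorithms.

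\smallskip
Our first contribution is a randomized MIS algorithm that, with high probability, runs in $O(\log n)$ rounds, has $O(1)$ node-averaged awake complexity, and keeps every node awake for only $O((\log\log n)^2)$ rounds. Our second and main contribution is an algorithm with the same three guarantees for maximal matching, and hence for $2$-approximate vertex cover. This answers the second question for the average and the worst case at once. All messages have $O(\log n)$ bits.
\end{abstract}

\section{Introduction}
An MIS and a maximal matching can both be found in $O(\log n)$ distributed rounds by algorithms from the 1980s~\cite{Luby,ABI,II}. In a battery-powered network, one would like the nodes to sleep through nearly all of these rounds. We show that this is possible for both problems, at no asymptotic loss in time.

\subsection{Model and Motivation}
\paragraph{The $\mathsf{CONGEST}$ Model}
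The network is a graph $G=(V,E)$ on $n$ nodes with distinct $O(\log n)$-bit identifiers. Rounds are synchronous, and an edge carries $O(\log n)$ bits in each direction per round. Nodes know $n$; a polynomial upper bound would serve equally well. An event holds \emph{with high probability} (w.h.p.) if it fails with probability at most $n^{-c}$, for a constant $c$ of our choice.

\paragraph{Sleeping and Awake Complexity}
Following Chatterjee, Gmyr, and Pandurangan~\cite{CGP}, a node may go to sleep until a round of its choice. While asleep it does nothing, and messages sent to it are lost. Let $A_v$ be the number of rounds in which $v$ is awake. The \emph{node-averaged awake complexity} $\frac1n\sum_v A_v$ reflects the energy used by the whole network. The \emph{worst-case awake complexity} $\max_v A_v$ reflects the battery that a single node needs.

\subsection{State of the Art}
\paragraph{State of the Art for MIS}
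Chatterjee et al.~\cite{CGP} obtained $O(1)$ node-averaged awake complexity in $O(\log^{3.41}n)$ rounds, and Ghaffari and Portmann~\cite{GP22} obtained it in $O(\log n)$ rounds. Both algorithms have logarithmic worst-case awake complexity. Dufoulon, Moses Jr., and Pandurangan~\cite{DMP} lowered the worst case to $O(\log\log n)$, using $\poly(\log n)$ rounds. Ghaffari and Portmann~\cite{GP23} then gave two faster algorithms, listed in Table~\ref{tab}. Neither reaches $O(\log n)$ rounds.

\begin{center}\begin{minipage}{0.9\textwidth}
\textit{\textbf{Question:} Can an $O(\log n)$-round MIS algorithm have $\poly(\log\log n)$ worst-case awake complexity, together with a constant average?}
\end{minipage}\end{center}

\paragraph{State of the Art for Matching}
The algorithms of~\cite{GP22} compute a $(1+\eps)$-approximate maximum matching and a $(2+\eps)$-approximate vertex cover, in $O(\log n)$ rounds with $O(1)$ node-averaged awake complexity. The approximation holds in expectation, or w.h.p.\ if the optimum is large enough. Ghaffari and Yeoh~\cite{GY} improved the worst-case awake complexity of these approximation problems (we rely on the summary of their work in~\cite{JPP}).

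For maximal matching in general graphs, we are not aware of an algorithm with constant average or $\poly(\log\log n)$ worst-case awake complexity. Running an MIS algorithm on the line graph does not give one, since a node must wake up whenever any of its edges does. The following was asked in~\cite{GP22}.

\begin{center}\begin{minipage}{0.9\textwidth}
\textit{\textbf{Question:} Does maximal matching have low awake complexity, on average or in the worst case?}
\end{minipage}\end{center}

\paragraph{Lower Bounds}
Khoury and Schild showed that randomized algorithms need $\Omega(\log n/\log\log n)$ rounds for MIS~\cite{KS26} and $\Omega(\sqrt{\log n})$ rounds for maximal matching~\cite{KS25}. For both problems, even the average time until a node terminates is $\Omega(\sqrt{\log n/\log\log n})$~\cite{BGKO}. The awake bounds below are therefore impossible without sleeping.

\subsection{Our Contribution}
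\paragraph{Contribution for MIS.} We answer the first question affirmatively.

\begin{theorem}\label{thm:mis}
There is a Las Vegas MIS algorithm in the $\mathsf{CONGEST}$ model that, w.h.p., has
\begin{itemize}
\item $O(1)$ node-averaged awake complexity,
\item $O((\log\log n)^2)$ worst-case awake complexity, and
\item $O(\log n)$ round complexity.
\end{itemize}
\end{theorem}

This keeps both guarantees of the MIS algorithm of~\cite{GP22} and lowers its worst-case awake complexity almost exponentially. It also removes the factor $\log\log n\cdot\log^*n$ from the running time of the second algorithm of~\cite{GP23}. It does not improve the $O(\log\log n)$ awake bound that is available with more time.

\paragraph{Contribution for matching and vertex cover.} We answer the second question for both measures with one algorithm.

\begin{theorem}\label{thm:mm}
There is a Las Vegas maximal matching algorithm in the $\mathsf{CONGEST}$ model that, w.h.p., has
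\begin{itemize}
\item $O(1)$ node-averaged awake complexity,
\item $O((\log\log n)^2)$ worst-case awake complexity, and
\item $O(\log n)$ round complexity.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:apx}
Within the same bounds, one can compute a vertex cover that is always a $2$-approximation. For every constant $\eps>0$, one can also compute a matching that is a $(1+\eps)$-approximation in expectation.
\end{corollary}

\begin{table}[t]
\centering\small
\begin{tabular}{lllll}
\hline
Problem & Source & Average awake & Worst-case awake & Rounds\\
\hline
MIS & \cite{GP22} & $O(1)$ & $O(\log n)$ & $O(\log n)$\\
MIS & \cite{GP23} & $O(1)$ & $O(\log\log n)$ & $O(\log^2 n)$\\
MIS & \cite{GP23} & $O(1)$ & $O((\log\log n)^2)$ & $O(\log n\log\log n\log^* n)$\\
MIS & Theorem~\ref{thm:mis} & $O(1)$ & $O((\log\log n)^2)$ & $O(\log n)$\\
\hline
Maximal matching & \cite{II} & $O(\log n)$ & $O(\log n)$ & $O(\log n)$\\
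Maximal matching & Theorem~\ref{thm:mm} & $O(1)$ & $O((\log\log n)^2)$ & $O(\log n)$\\
\hline
\end{tabular}
\caption{Our results and the closest earlier ones, for general graphs.}\label{tab}
\end{table}

\subsection{Other Related Work}
Maximal matching with polylogarithmic energy has been studied in radio networks~\cite{DGHP}. In regular graphs, Khoury, Purohit, Schild, and Wang~\cite{KPSW} find nearly perfect matchings by showing that a random matching step preserves approximate regularity. Section~\ref{sec:perfect} rests on the same principle and adds a way to spread the work over the nodes.

We borrow several other ideas. The three-part outline of our MIS algorithm comes from~\cite{GP22}, as does the use of sampling to simulate a fractional matching algorithm in the sleeping model. Marking a node at most once, so that it can plan its wake-ups, comes from~\cite{GP23}. In massively parallel computation, Behnezhad, Hajiaghayi, and Harris~\cite{BHH} find a maximal matching by repeated polynomial degree reduction, and Ghaffari et al.~\cite{GGKMR} simulate a fractional process on samples while the error grows by a constant factor per step. Further sources are credited where we use them.

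\section{Preliminaries}
Logarithms are binary and $n$ is large. The symbol $n$ always refers to the whole network, also when a subroutine runs on a subgraph. The \emph{cost} of a subroutine is the total number of awake rounds of all nodes. Every subroutine has a fixed length, so nodes that skip it know when to wake up. If an instruction is undefined because a high-probability event failed, the node skips it.

\begin{theorem}[Chernoff bounds~\cite{DR,PS}]\label{thm:chernoff}
Let $X=\sum_i a_iX_i$, where the $X_i$ are binary and $a_i\in[0,a]$, and let $t>0$.
\begin{enumerate}
\item[(A)] If the $X_i$ are independent or negatively associated, and $\mu\ge\E X$, then $\Pr[|X-\E X|\ge t]\le 2e^{-t^2/(a(2\mu+t))}$.
\item[(B)] If $\Pr[X_i=1\text{ for all }i\in J]\le p^{|J|}$ for every set $J$, and $\mu\ge p\sum_i a_i$, then $\Pr[X\ge\mu+t]\le e^{-t^2/(a(2\mu+t))}$.
\end{enumerate}
\end{theorem}

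If balls independently choose at most one bin each, with arbitrary distributions, then the indicators of the empty bins are negatively associated~\cite{DR}.

\begin{theorem}[McDiarmid~\cite{McD}]\label{thm:mcd}
Let $Z$ be a function of independent variables, such that changing the $i$th variable changes $Z$ by at most $c_i$. Then $\E e^{\lambda(Z-\E Z)}\le e^{\lambda^2\sum_i c_i^2/8}$ for all real $\lambda$, and $\Pr[|Z-\E Z|\ge t]\le2e^{-2t^2/\sum_i c_i^2}$.
\end{theorem}

\begin{corollary}\label{cor:local}
Suppose an algorithm runs for $\poly(\log\log n)$ rounds on a graph of maximum degree $\poly(\log n)$. Then its cost, and the number of nodes that end with a given status, are w.h.p.\ within $n^{2/3}$ of their expectations.
\end{corollary}
\begin{proof}
The random bits of one node affect only $n^{o(1)}$ nodes. Apply Theorem~\ref{thm:mcd}.
\end{proof}

\begin{lemma}[Wake-up schedule~\cite{BM,DMP,GP23}]\label{lem:schedule}
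Suppose some nodes hold a slot in $\{1,\dots,T\}$, where $T\ge2$. Each of them must receive an $O(\log n)$-bit result from every neighbor with an earlier slot, and then compute its own result in $O(1)$ rounds together with the neighbors in its slot. This can be done in $O(T)$ rounds, with slot holders awake for $O(\log T)$ rounds and all other nodes asleep.
\end{lemma}
\begin{proof}
Recurse on the first half of the slots, wake the holders of both halves for one round to pass on the results, and recurse on the second half.
\end{proof}

\begin{lemma}[Israeli and Itai~\cite{II}]\label{lem:ii}
In $O(1)$ rounds with $O(1)$-bit messages, one can compute a matching whose endpoints cover, in expectation, a constant fraction of the edges.
\end{lemma}

\section{The MIS Algorithm}
\paragraph{Algorithm Outline}
We grow an independent set $S$ in three parts. A node is \emph{undecided} if it is neither in $S$ nor adjacent to it. Parts I and II have cost $O(n)$ and leave $O(n/\log n)$ undecided nodes. Part III is the main new ingredient. It solves MIS on any graph in $O(\log n)$ rounds, with $O((\log\log n)^2)$ awake rounds per node.

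All parts use the following \emph{step}. Each node $u$ of the current graph has a threshold $p_u\in[0,1]$ and draws a uniform rank $r_u\in[0,1]$. It is \emph{marked} if $r_u<p_u$. A marked node joins $S$ if its rank is strictly smaller than those of its marked neighbors, and it is then removed along with all its neighbors. Comparing only the first $O(\log n)$ bits of the ranks changes nothing, w.h.p. The next lemma is a weighted form of the analysis of M\'etivier et al.~\cite{MRSZ}.

\begin{lemma}\label{lem:step}
Let $f$ be nonnegative and nondecreasing. Orient each edge as $u\to v$ so that the degrees satisfy $d_u\le d_v$, and give it weight $f(d_v)$. Call the edge \emph{useful} if $p_u\ge1/d_v$. In expectation, one step lowers the total weight by at least $1/8$ of the weight of the useful edges.
\end{lemma}
\begin{proof}
For a useful edge $u\to v$, consider the event that $r_u<1/(2d_v)$ and $u$ has the smallest rank in $N(u)\cup N(v)$. Its probability is at least $\int_0^{1/(2d_v)}(1-2d_vr)\,dr=1/(4d_v)$, and it implies that $u$ joins $S$. For fixed $v$ these events are disjoint. So if $v$ has $g_v$ useful incoming edges, it is removed with probability at least $g_v/(4d_v)$.

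Removing $v$ deletes $d_v$ edges, each of weight at least $f(d_v)$. An edge is counted at most twice in this way, and no weight ever increases. The expected decrease is thus at least $\frac18\sum_v g_vf(d_v)$.
\end{proof}

\subsection{Part I}
\paragraph{Algorithm, Part I}
Run $O(\log n)$ steps with all thresholds equal to $1/\log^2n$. A marked node that stays undecided is \emph{postponed}: it leaves the graph until Part III. Each node draws its ranks in advance. The first step in which it would be marked, if there is one, is its slot in Lemma~\ref{lem:schedule}. It thus learns in time whether a neighbor has joined $S$. At the end, all nodes wake up to exchange their status.

\paragraph{Analysis, Part I}
\begin{lemma}\label{lem:p1}
Part I takes $O(\log n)$ rounds, and each node is awake in $O(\log\log n)$ of them. W.h.p., the cost is $O(n)$, only $O(n/\log n)$ nodes are postponed, and the remaining graph has maximum degree below $\log^2n$.
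\end{lemma}
\begin{proof}
Nodes hold a slot independently with probability $O(1/\log n)$, which gives the bounds on the cost and on the postponed nodes. Apply Lemma~\ref{lem:step} with $f(d)=1$ for $d\ge\log^2n$ and $f(d)=0$ otherwise. All edges of positive weight are useful, so the expected weight after $t$ steps is at most $(7/8)^tn^2$. Markov's inequality gives the degree bound.
\end{proof}

\subsection{Part II}
\paragraph{Algorithm, Part II}
Repeat the following iteration $\lceil\log\log n\rceil$ times. For $k=\lceil2\log\log n\rceil$ down to $8$, run nine steps with thresholds $2^{-k}$. A marked node that stays undecided leaves the graph until the next iteration. Then run a sufficiently large constant number of steps with thresholds $1$, during which undecided nodes stay in the graph.

In each iteration, a participating node sleeps until the first step in which it would be marked, and stays awake from then until the iteration ends. Before and after every step, the nodes that have joined $S$ in this iteration announce it.

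\paragraph{Analysis, Part II}
\begin{lemma}\label{lem:p2}
Part II takes $O((\log\log n)^2)$ rounds. W.h.p., its cost is $O(n)$ and it leaves $O(n/\log n)$ of its nodes undecided.
\end{lemma}
\begin{proof}
Consider an iteration that starts with $m$ nodes, and let $Y$ be the current number of edges. With thresholds $2^{-k}$, at most $2^{k-1}m$ edges are not useful. By Lemma~\ref{lem:step} with $f=1$, the number $Y'$ of edges after a step satisfies
\[
\E Y'-2^{k-1}m\le\tfrac78\,(\E Y-2^{k-1}m).
\]
Since $(7/8)^9<1/3$, nine steps turn the bound $\E Y\le2^{k+1}m$ into $\E Y\le2^km$. By induction we reach $\E Y\le 2^8m$. The steps with thresholds $1$ lower this to $m/10$, and one more step removes all isolated nodes. A node is marked before these last steps with probability at most $\sum_{k\ge8}9\cdot2^{-k}<1/10$. Hence at most $m/2$ nodes stay undecided in expectation.

The expected cost of the iteration is $O(m\sum_k k2^{-k})=O(m)$. Summing over the iterations gives both claims in expectation, and Corollary~\ref{cor:local} gives them w.h.p.
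\end{proof}

\subsection{Part III}
The second algorithm of~\cite{GP23} passes through $O(\log\log n)$ degree scales and spends $O(\log n)$ rounds on each. We instead let every node work at a scale that it chooses locally. Different regions then advance independently, and one potential function accounts for all scales.

\paragraph{Algorithm, Part III}
Let $\theta_0=\Theta(\log n)$ be a sufficiently large power of two, and let $\theta_i=\theta_02^{2^i-1}$, so that $\theta_i=2\theta_{i-1}^2/\theta_0$. The \emph{class} of a node is the least $i\ge0$ such that its degree is at most $\theta_i$. Let $W=2^{\log n/\log\log n}$.

We run $O(\log\log n)$ \emph{epochs} of $\tau=\lceil16\ln W\rceil$ steps each. At the start of an epoch, all nodes of this part wake up and update their status. Each undecided node $u$ computes its class $c(u)$ and its \emph{scale} $\sigma(u)=\max\{c(z):z\in N(u)\cup\{u\}\}$. If $\sigma(u)=0$, it uses threshold $0$. Otherwise it uses threshold $1/\theta_{\sigma(u)-1}$ until it is first marked, and threshold $0$ for the rest of the epoch. An undecided node stays in the graph even after being marked. We implement each epoch with Lemma~\ref{lem:schedule}, as in Part I.

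After the epochs, we color the undecided nodes with $32\theta_0$ colors by Lemma~\ref{lem:color}. Using the colors as slots in Lemma~\ref{lem:schedule}, we extend $S$ greedily to an MIS.

\paragraph{Analysis, Part III}
\begin{lemma}\label{lem:epochs}
After the epochs, the undecided nodes induce a graph of maximum degree at most $\theta_0$, w.h.p.
\end{lemma}
\begin{proof}
The class of an edge is the larger class of its endpoints. Give an edge of current class $i$ the weight $F_i$, where
\[
F_0=0,\qquad F_1=1,\qquad F_{i+1}=W\theta_iF_i\quad(i\ge1).
\]
The largest class $I$ satisfies $2^I=O(\log n)$. So $F_I\le(W\theta_0)^I2^{2^I}=\poly(n)$, and the total weight is $\poly(n)$.

Fix an epoch and the graph at its start, to which $c$ and $\sigma$ refer. Let $\Phi_t$ be the total weight after $t$ steps. Consider an edge $u\to v$ that has class $i\ge1$ at this time, oriented by current degrees. Its class at the start was $i_0=\max\{c(u),c(v)\}$, and $i\le i_0\le\sigma(u)$. If $i=\sigma(u)$ and $u$ has not been marked in this epoch, then $p_u=1/\theta_{i-1}\ge1/d_v$ and the edge is useful. Three cases remain.

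\emph{Case 1: $i<i_0$.} The weight of the edge has dropped by a factor of at least $W$. These edges weigh at most $\Phi_0/W$ in total.

\emph{Case 2: $i=i_0<\sigma(u)$.} Write $s=\sigma(u)$. Since $c(u)<s$, the edges of this kind that leave $u$ weigh at most $\theta_{s-1}F_{s-1}=F_s/W$ together. Charge them to an edge that joined $u$ to a node of class $s$ at the start. That edge had weight $F_s$, and it is charged only by its endpoint of lower class. So these edges also weigh at most $\Phi_0/W$ in total.

\emph{Case 3: $i=i_0=\sigma(u)$, and $u$ has been marked.} Here $c(v)=i$. At the start, $v$ had at most $\theta_i$ neighbors of scale $i$. Each of them independently draws a rank below $1/\theta_{i-1}$ during the epoch with probability at most $\tau/\theta_{i-1}$. The expected number that do is at most $2\tau\theta_{i-1}/\theta_0\le\theta_{i-1}/8$. Except with probability $2ne^{-\theta_0/24}\le1/W$, the number is at most $\theta_{i-1}/4$, for all $v$ simultaneously. As $d_v>\theta_{i-1}$, the edges of this kind that enter $v$ then carry at most a quarter of the weight incident to $v$. So they weigh at most $\Phi_t/2$ in total.

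We always have $\Phi_t\le\Phi_0$. The expected weight of the useful edges is therefore at least $\E\Phi_t/2-3\Phi_0/W$, and Lemma~\ref{lem:step} gives
\[
\E\Phi_{t+1}\le\frac{15}{16}\E\Phi_t+\frac{3\Phi_0}{8W}.
\]
Hence $\E\Phi_\tau\le((15/16)^\tau+6/W)\Phi_0\le7\Phi_0/W$. After $O(\log\log n)$ epochs, the expected weight is below any desired $n^{-c}$. Since positive weights are at least $1$, the lemma follows.
\end{proof}

For the coloring, we use the multi-trial technique of Schneider and Wattenhofer~\cite{SW}.

\begin{lemma}\label{lem:color}
A graph of maximum degree at most $\theta_0$ can be colored with $32\theta_0$ colors in $O(\log\log n)$ rounds, w.h.p.
\end{lemma}
\begin{proof}
In trial $j=0,\dots,\log\theta_0$, each uncolored node draws $2^j$ independent uniform colors and sends them as a bit vector. If possible, it adopts one that is neither held by a neighbor nor drawn by a neighbor of smaller identifier.

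Suppose that before trial $j$ every node has at most $\theta_0/2^j$ uncolored neighbors, as is true for $j=0$. Expose the draws in order of identifiers. At most $2\theta_0$ colors are forbidden for a node, so it fails with conditional probability at most $16^{-2^j}$. For $j<\log\theta_0$, the probability that some $\theta_0/2^{j+1}$ neighbors of a given node all fail is at most $2^{\theta_0}16^{-\theta_0/2}=2^{-\theta_0}$. So the assumption carries over to the next trial, w.h.p. In the last trial, a node fails with probability at most $16^{-\theta_0}$.
\end{proof}

\subsection{Wrap Up}
\begin{proof}[Proof of Theorem~\ref{thm:mis}]
Run Parts I and II, and wake all nodes to exchange their status. By Lemmas~\ref{lem:p1} and~\ref{lem:p2}, this respects all three bounds and leaves $O(n/\log n)$ undecided nodes, including the postponed ones.

Run Part III on these nodes. It completes the MIS w.h.p., by Lemmas~\ref{lem:epochs} and~\ref{lem:color}. It takes $O(\tau\log\log n+\theta_0)=O(\log n)$ rounds. Each of its nodes is awake for $O(\log\tau\cdot\log\log n)=O((\log\log n)^2)$ rounds, so its cost is $o(n)$.

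The set $S$ is independent in every execution. To make the algorithm Las Vegas, we wake all nodes once more and run Luby's algorithm~\cite{Luby} on the undecided ones. W.h.p.\ there are none.
\end{proof}

\section{Maximal Matching}
Throughout, an edge enters the matching only when both endpoints have agreed, and matched nodes leave the graph. For edge weights $x\ge0$, the \emph{load} of a node $v$ is $x(v)=\sum_{e\ni v}x_e$. The weights form a \emph{fractional matching} if all loads are at most $1$.

\subsection{Roadmap}
In the MIS algorithm, a node can be removed while it sleeps. In a matching, both endpoints must take part, and a node that fails has to try again. We need one subroutine to control the worst case and another to control the average.

The first subroutine lowers the maximum degree from $\Delta$ to $\Delta^{1-\Omega(1)}$ in $O(\log\Delta)$ rounds, with $O(\log\log n)$ awake rounds per node. It computes a very accurate fractional matching (Section~\ref{sec:degree}) and rounds it with polynomially small loss (Section~\ref{sec:perfect}). Plain repetition of a random matching step would keep unlucky nodes awake for $\Theta(\log\Delta)$ rounds. Instead, we split the nodes into groups of rapidly decreasing size. Each group works for $O(\log\log n)$ rounds. Its few remaining nodes are then all matched into the next group, which has been asleep and takes over.

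The second subroutine discards a constant fraction of the nodes at linear cost (Section~\ref{sec:nodes}). Either it matches many nodes, or it finds a small set of nodes that covers almost all edges. In the latter case, it matches the nodes of this set that have a large surplus of neighbors. The other nodes of the set have few neighbors in total, apart from a sparse set of edges that we treat later. This resembles the crown reduction for vertex cover~\cite{CFJ}.

We alternate the two subroutines. The first makes the running times decrease geometrically, and the second does the same for the costs. Section~\ref{sec:low} handles the low-degree graph that remains.

\subsection{Nearly Perfect Matching}\label{sec:perfect}
In a graph with $\poly(n)$ nodes, call a set $X$ of nodes \emph{$(d,\eps)$-uniform} if every node of the graph has $(1\pm\eps)d$ neighbors in $X$. Let $P$ and $Q$ be disjoint sets. In an \emph{offer step from $P$ to $Q$}, each node of $P$ makes an offer to a uniformly random neighbor in $Q$. Each node of $Q$ that receives offers accepts a uniformly random one. Let $h(\lambda)=1-(1-e^{-\lambda})/\lambda$. This function is increasing, and $h(1)=1/e$.

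\begin{lemma}\label{lem:offer}
Let $P$ be $(d_P,\eps)$-uniform and $Q$ be $(d_Q,\eps)$-uniform. Suppose that $\lambda=d_P/d_Q\ge1$, that $\eps$ is below a small absolute constant, and that $\eps^2d_Q\ge\log^2n$. Then, in an offer step from $P$ to $Q$:
\begin{enumerate}
\item[(A)] A node of $P$ stays unmatched with probability $h(\lambda)\pm O(\eps)$, and a node of $Q$ with probability $e^{-(1\pm O(\eps))\lambda}$. The hidden constants are absolute.
\item[(B)] For any fixed $X\subseteq P\cup Q$, the number of unmatched nodes of $X$ is w.h.p.\ within $O(\sqrt{|X|\log n})$ of its expectation.
\end{enumerate}
\end{lemma}
\begin{proof}
Equivalently, each offer has a uniform priority in $[0,1]$, and the smallest priority wins. Fix $v\in Q$. Each of its neighbors in $P$ chooses it with probability $(1\pm O(\eps))/d_Q=O(\eps)$. These probabilities sum to $(1\pm O(\eps))\lambda$, even if one of them is omitted. So the probability that $v$ gets no offer of priority below $r$, from all these neighbors or from all but a given one, is
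\[
e^{-(1\pm O(\eps))r\lambda}=e^{-r\lambda}\pm O(\eps).
\]
Setting $r=1$ proves (A) for $Q$. Integrating over the priority $r$ of a node's own offer proves it for $P$.

For (B), we may treat $X\subseteq Q$ and $X\subseteq P$ separately. In the first case we are counting empty bins, and Theorem~\ref{thm:chernoff}(A) applies. In the second case, let $Y$ be the number of matched nodes of $X$. Changing the target and priority of one node changes $Y$ by at most $2$. By Theorem~\ref{thm:mcd}, the expectation of $Y$ given the choices of $X$ is w.h.p.\ within $O(\sqrt{|X|\log n})$ of $\E Y$. Now fix these choices. Then $Y$ counts those of the at most $|X|$ targets at which no offer from $P\setminus X$ beats the best offer from $X$. This is again a count of empty bins.
\end{proof}

\begin{lemma}\label{lem:perfect}
There are constants $\alpha,C_1>0$ with the following property. Let $H$ be an $m$-node graph of maximum degree at most $D$, where $D$ is odd and $\log^{C_1}n\le D\le n$. We can compute a matching of $H$ in $O(\log D)$ rounds, with $O(\log\log n)$ awake rounds per node and, w.h.p., cost $O(m+\log^3n)$. For any fixed set $Z$ of nodes of degree at least $D-D^{0.96}$, w.h.p.\ at most $|Z|D^{-\alpha/3}+\log^3n$ nodes of $Z$ stay unmatched.
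\end{lemma}
\begin{proof}
We first make the graph $D$-regular. From the clique $K_{D+2}$, delete the edges of a three-node path and of a perfect matching on the other $D-1$ nodes. One node now has degree $D-1$, and all others have degree $D$. Each real node $v$ attaches $D-\deg_H(v)$ private copies of this gadget through that node. The gadgets interact only with $v$, so $v$ can simulate them and catch up whenever it is awake. We compute a matching of the padded graph and keep its real edges.

\paragraph{Algorithm}
Let $\Lambda=\lceil\log^2n\rceil$ and $r=\lceil2\ln\Lambda\rceil$. Let $J$ be the largest integer with $\Lambda^J\le D^\alpha$, where $\alpha\le1/100$ is fixed below. For $C_1$ large, we have $\Lambda\le D^{\alpha/2}\le\Lambda^J$. Each node independently joins one group: $V_j$ with probability $\Lambda^{-j}$ for $1\le j\le J$, and $V_0$ otherwise. In stage $j=0,\dots,J-1$, the \emph{pool} is the set of unmatched nodes of $V_j$. The stage proceeds as follows.
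\begin{enumerate}
\item Repeat $r$ times: split the pool into $P$ and $Q$ by fair coins, and run an offer step from $P$ to $Q$.
\item Run an offer step from $V_{j+1}$ to the pool.
\end{enumerate}
There are $J(r+1)\le3\alpha\ln D$ offer steps, and each node takes part in at most $r+2$ of them.

\paragraph{Analysis}
W.h.p., every group is uniform with error $D^{-1/4}$, with $D$ times its probability as the parameter $d$. We show by induction that, w.h.p., the pool is always $(d,\eps)$-uniform with $D^{-1/4}\le\eps\le D^{-1/8}$, and that $D\Lambda^{-j}/e\le d\le D\Lambda^{-j}$ at the start of stage $j$.

All sets that occur will have $d=\Omega(D\Lambda^{-J-1})=\Omega(D^{1-3\alpha/2})$. So the condition $\eps^2d_Q\ge\log^2n$ of Lemma~\ref{lem:offer} holds, and every node has at least $D^{1-2\alpha}$ neighbors in each of these sets.

Splitting a $(d,\eps)$-uniform pool gives two $(d/2,2\eps)$-uniform sets, w.h.p. By Lemma~\ref{lem:offer} with $\lambda=1$, applied to each neighborhood, the next pool is $(d/e,O(\eps))$-uniform. After $r$ repetitions, we have $D\Lambda^{-j-2}/e^2\le d\le D\Lambda^{-j-2}$. The last step of the stage therefore has $\lambda\ge\Lambda$. By Lemma~\ref{lem:offer}, it matches the entire pool w.h.p., and the unmatched part of $V_{j+1}$ is $(h(\lambda)D\Lambda^{-j-1},O(\eps))$-uniform.

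Each step multiplies the error by at most an absolute constant $B\ge2$. With $\alpha=\min\{1/100,1/(24\ln B)\}$, the error never exceeds $B^{3\alpha\ln D}D^{-1/4}\le D^{-1/8}$. This completes the induction, and shows that all nodes outside $V_J$ are matched in the padded graph.

By Lemma~\ref{lem:offer}, each repetition w.h.p.\ lowers the number of real nodes in the pool from $y$ to at most $y/2+O(\log n)$. This gives the bound on the cost.

Finally, consider $Z$. W.h.p., at most $2|Z|D^{-\alpha/2}+O(\log n)$ of its nodes lie in $V_J$. Any other node of $Z$ without a real partner has made an offer to one of its gadgets, or received an offer from one. Given $P$ and $Q$, this happens in a step with probability at most $D^{0.96}/D^{1-2\alpha}\le D^{-0.02}$, independently for different nodes. W.h.p., it thus happens to $O(\log D)\cdot(|Z|D^{-0.02}+\log n)$ nodes of $Z$ overall. The two bounds sum to at most $|Z|D^{-\alpha/3}+\log^3n$.
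\end{proof}

\subsection{Reducing the Degree}\label{sec:degree}
\begin{lemma}\label{lem:degree}
There are constants $\gamma,C_2>0$ with the following property. In an $m$-node graph of maximum degree at most $\Delta$, where $\log^{C_2}n\le\Delta\le n$, we can compute a matching in $O(\log\Delta)$ rounds with $O(\log\log n)$ awake rounds per node. W.h.p., the cost is $O(m+\log^3n)$ and the unmatched nodes induce a graph of maximum degree at most $\Delta^{1-\gamma}$.
\end{lemma}

Let $\delta=\Delta^{-1/40}$ and $T=\lceil4\log(1/\delta)\rceil$. We take $C_2$ large, so that the fixed powers of $\Delta$ below dominate the logarithmic factors.

\paragraph{An Ideal Process}
We first define a deterministic process, in which $q_v(t)$ is the unused capacity of $v$ after $t$ steps. Let $w_t=2^{t-1}/\Delta$ and $q_v(0)=1$, and set
\[
\mu_v(t)=w_t\,q_v(t)\sum_{u\in N(v)}q_u(t)^2,\qquad q_v(t+1)=q_v(t)\,(1-\mu_v(t)).
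\]
Let $x_{uv}=\sum_{t<T}w_t\,q_u(t)^2q_v(t)^2$. Call $v$ \emph{saturated} if $q_v(T)\le\delta$.

\begin{lemma}\label{lem:ideal}
We always have $0\le\mu_v(t)\le1/2$, and $x(v)=1-q_v(T)$. An unsaturated node has at most $\delta\Delta$ unsaturated neighbors.
\end{lemma}
\begin{proof}
Clearly $\mu_v(0)\le1/2$. If the bound holds for all nodes at time $t$, then the capacities stay positive and do not increase, and so
\[
\mu_v(t+1)\le2\mu_v(t)(1-\mu_v(t))\le1/2.
\]
Next, $x(v)=\sum_{t<T}q_v(t)\mu_v(t)$, which telescopes to $1-q_v(T)$. If an unsaturated node $v$ has $y$ unsaturated neighbors, then $w_T\delta^3y\le\mu_v(T)\le1/2$. As $2^T\ge\delta^{-4}$, this gives $y\le\delta\Delta$.
\end{proof}

\begin{lemma}\label{lem:estimate}
In $O(T)$ rounds, with $O(1)$ awake rounds per node, every node $v$ can compute values $\tilde q_v(0),\dots,\tilde q_v(T)$ such that $|\ln(\tilde q_v(t)/q_v(t))|\le\delta^2$ for all $t$, w.h.p.
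\end{lemma}
\begin{proof}
Each node picks a uniform label $(j,t)\in\{0,\dots,T-1\}^2$. In round $j$, each node $u$ that has a label $(j,t)$ with $t\le j$ sends $t$ and its estimate $\tilde q_u(t)$ to its neighbors. Nodes whose label starts with $j+1$ listen in round $j$, and all nodes listen in round $T-1$. The estimate for $t=0$ is always $1$. A node $v$ that listens in round $j$ computes new estimates, for $t=0,\dots,j$, by
\[
\tilde\mu_v(t)=\min\Big\{\frac12,\ \tilde q_v(t)\,T^2w_t\sum_{u\in N(v)\text{ with label }(j,t)}\tilde q_u(t)^2\Big\},\qquad
\tilde q_v(t+1)=\tilde q_v(t)(1-\tilde\mu_v(t)).
\]
So every sender has its value in time. Let $\eta=T^22^T\log n/\sqrt\Delta$. Estimates are rounded to $O(\log n)$ bits, which changes their natural logarithms by at most $\eta$.

Consider the sum of $T^2w_t\,q_u(t)^2$ over the neighbors $u$ of $v$ with label $(j,t)$, using the ideal values. It has at most $\Delta$ independent terms in $[0,T^22^T/\Delta]$. By Theorem~\ref{thm:mcd}, w.h.p.\ it is within $\eta$ of its mean $w_t\sum_{u\in N(v)}q_u(t)^2$, for all $v$, $j$, and $t$. The rest of the argument is deterministic.

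Let $E_t$ be the maximum of $|\ln(\tilde q_u(t)/q_u(t))|$ over all estimates for time $t$ that are ever computed. If $E_t\le1/10$, then
\[
|\tilde\mu_v(t)-\mu_v(t)|\le(e^{3E_t}-1)\mu_v(t)+e^{3E_t}\eta\le2E_t+2\eta.
\]
The function $\ln(1-y)$ is $2$-Lipschitz on $[0,1/2]$. Including the rounding, we get $E_{t+1}\le5E_t+5\eta$. Since $E_0=0$ and $10^T\le16\delta^{-16}$, induction gives $E_t\le\frac54\,5^T\eta\le20T^2\delta^4\log n\le\delta^2$ for all $t\le T$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:degree}]
Compute the estimates of Lemma~\ref{lem:estimate}. Each edge $uv$ independently picks a uniform $t\in\{0,\dots,T-1\}$ and enters a subgraph $H$ with probability $\sqrt\Delta\,Tw_t\,\tilde q_u(t)^2\tilde q_v(t)^2$, which is less than $1$. This takes $O(1)$ rounds, since only one estimate has to cross the edge. The expected degree of $v$ in $H$ is $e^{\pm4\delta^2}\sqrt\Delta\,x(v)$. So, w.h.p.,
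\[
\deg_H(v)=(1-q_v(T)\pm\delta)\sqrt\Delta\qquad\text{for all }v.
\]
Let $D$ be the least odd integer with $D\ge(1+\delta)\sqrt\Delta$. As $\delta\sqrt\Delta\le D^{0.95}$, saturated nodes have degree at least $D-D^{0.96}$ in $H$.

Run Lemma~\ref{lem:perfect} on $H$, and let $\Delta'=\Delta^{1-\alpha/7}$. Apply its guarantee to the set of saturated neighbors, in the input graph, of each node. W.h.p., every node has at most $\Delta'$ neighbors that are saturated and unmatched. By Lemma~\ref{lem:ideal}, an unsaturated node then has at most $\Delta'+\delta\Delta\le2\Delta'$ unmatched neighbors.

Call an unmatched node \emph{heavy} if it has more than $\Delta'\log^2n$ unmatched neighbors. Heavy nodes are saturated, so every node has at most $\Delta'$ heavy neighbors. Run an offer step from the other unmatched nodes to the heavy nodes. A heavy node has at least $\Delta'(\log^2n-1)$ neighbors that make offers, and each chooses it with probability at least $1/\Delta'$. So all heavy nodes are matched, w.h.p. The remaining degrees are at most $\Delta'\log^2n\le\Delta^{1-\alpha/8}$.
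\end{proof}

\subsection{Reducing the Number of Nodes}\label{sec:nodes}
\paragraph{Randomized Rounding}
We use a standard way to round a fractional matching $x$ in $O(1)$ rounds. Each node becomes a sender or a receiver by a fair coin. A sender $u$ makes at most one offer, choosing $v$ with probability $x_{uv}$. A receiver accepts one of its offers, if it has any.

\begin{lemma}\label{lem:round}
(A) The size of the resulting matching has expectation at least $\sum_vx(v)/8$, and the choices of one node change it by at most $2$. (B) If all nodes of a set $X$ have load at least $1/2$, then all of them stay unmatched with probability at most $e^{-|X|/64}$.
\end{lemma}
\begin{proof}
The size is the number of receivers that get an offer. A node $v$ is such a receiver with probability at least $\frac12(1-e^{-x(v)/2})\ge x(v)/8$. This gives (A).

For (B), let $Z$ be the total weight of the edges between senders and receivers in $X$. Given the roles, no receiver in $X$ gets an offer with probability at most $e^{-Z}$. We have $\E Z\ge|X|/8$. The role of a node $u$ changes $Z$ by at most $c_u$, the weight of those edges at $u$ that have an endpoint in $X$. Since $c_u\le1$ and $\sum_uc_u\le2|X|$, Theorem~\ref{thm:mcd} gives $\E e^{-Z}\le\E e^{-Z/4}\le e^{-|X|/32+|X|/64}$.
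\end{proof}

\paragraph{Fractional Matching with Capacities}
Next, we adapt the sampled freezing process of~\cite{GP22}. We add capacities, and we measure the effect of errors by the number of edges that they touch. Let $K=2304$. The process has two modes, with different parameters.
\begin{itemize}
\item The \emph{high mode} works for any degree bound $\Delta\le n$. It has $k_0=\lceil10\log\log n\rceil$ and $s_k=\log^6n$.
\item The \emph{low mode} requires $\Delta\le\poly(\log n)$. It has $k_0=30$ and $s_k=k^6$.
\end{itemize}
In both modes, let $k_1=\max\{k_0,\lceil\log\Delta\rceil\}$.

\begin{lemma}\label{lem:levels}
Consider an $m$-node graph of maximum degree at most $\Delta$, with capacities $b_v\in\{1,K\}$. In $O(k_1)$ rounds, with $O(\log\log n)$ awake rounds per node, we can compute levels $k_v\in[k_0,k_1]$ and weights $x\ge0$ such that $x(v)\le9b_v$, and $x_e\le2^{1-k_v}$ whenever $v\in e$.

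Call $v$ \emph{tight} if $x(v)\ge b_v/2$. Every edge is either \emph{dropped} or \emph{assigned} to a tight endpoint, and at most $6b_v2^{k_v}$ edges are assigned to $v$. Moreover:
\begin{itemize}
\item In the high mode, w.h.p., the cost is $O(m+\log^3n)$ and every node has $O(\log^{10}n)$ dropped edges.
\item In the low mode, the expected cost and the expected number of dropped edges are $O(m)$.
\end{itemize}
\end{lemma}
\begin{proof}
We go through the levels $k=k_1,\dots,k_0$ in decreasing order. Let $U_k$ be the set of nodes that are not frozen when level $k$ begins; initially no node is frozen. Each node is sampled for level $k$ independently with probability $s_k/2^k\le1$. A sampled node of $U_k$ sends a \emph{report} for level $k$ to its neighbors. The one exception is that, in the high mode, a node sampled for a higher level does not report. Let $\tilde a_v(k)$ be the number of level-$k$ reports that $v$ receives, divided by $s_k$. This estimates $a_v(k)=2^{-k}|N(v)\cap U_k|$. A node $v\in U_k$ freezes at the end of level $k$ if $\sum_{j\ge k}\tilde a_v(j)\ge2b_v$, and then $k_v=k$. If $v$ never freezes, then $k_v=k_0$.

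\paragraph{Distributed Implementation}
Whether a node is in $U_k$ depends only on the reports of its neighbors for higher levels. In the high mode, a sampled node uses its highest sampled level as its slot in Lemma~\ref{lem:schedule}. W.h.p., only $O(m/\log^4n+\log n)$ nodes are sampled. In the low mode, a sampled node stays awake from its highest sampled level on, and repeats its reports as a bit vector in every round. The expected cost is $O(m\sum_kk^72^{-k})=O(m)$. In both modes, all nodes wake up at the end, receive all reports, compute their levels, and exchange them. Each node $v$ then knows all the values $a_v(k)$ as well.

\paragraph{Errors}
A node $v\in U_k$ \emph{errs} at level $k$ if $|\tilde a_v(k)-a_v(k)|>1/k^2$. Note that $\sum_{k\ge k_0}1/k^2<1$. So if $v\in U_k$ has not erred at a higher level, then
\begin{equation}\label{eq:load}
\sum_{j>k}a_v(j)\le3b_v\qquad\text{and}\qquad a_v(k)\le6b_v.
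\end{equation}
The second bound follows from $a_v(k)\le2a_v(k+1)$ if $k<k_1$, and from $a_v(k_1)\le1$ otherwise.

Condition on the samples of the higher levels, which determine $U_k$, and consider such a node $v$. In the low mode, $\tilde a_v(k)$ is unbiased. In the high mode, each neighbor in $U_k$ that may not report has already sent a report to $v$. There are fewer than $2K\log^6n$ such neighbors, because $v$ is not frozen. So the bias is at most $2K\log^6n/2^k\le1/(2k^2)$. By~\eqref{eq:load} and Theorem~\ref{thm:chernoff}, $v$ errs at level $k$ with probability at most $2e^{-\Omega(s_k/k^4)}$.

If $v$ first errs at level $k$, it declares its edges to $U_k$ \emph{bad}. By~\eqref{eq:load}, there are at most $6K2^k$ of them. In the high mode no node errs, w.h.p. In the low mode, the expected number of bad edges is $O(m\sum_k2^ke^{-\Omega(k^2)})=O(m)$.

\paragraph{Weights and Assignment}
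Bad edges get weight $0$. Every other edge $uv$ gets the sum of $2^{-j}$ over the levels $j$ with $u,v\in U_j$, which is at most $2^{1-\max\{k_u,k_v\}}$. If $v$ never errs, then $x(v)\le\sum_{j\ge k_v}a_v(j)\le9b_v$. If $v$ first errs at level $k$, then $x(v)\le\sum_{j>k}a_v(j)\le3b_v$.

The \emph{owner} of an edge is its endpoint of higher level, with ties broken by identifiers. An edge is assigned to its owner if the edge is not bad and the owner is tight. Otherwise it is dropped. A node that errs owns only bad edges, and any other node $v$ owns at most $6b_v2^{k_v}$ edges, by~\eqref{eq:load}.

It remains to count the edges owned by nodes $v$ that never err and are not tight. If $v$ never freezes, it owns at most $6K2^{k_0}$ edges, all inside $U_{k_0}$. If $v$ freezes, then $\sum_{j\ge k_v}a_v(j)\ge2b_v-1\ge b_v$, so $v$ has lost weight at least $b_v/2$ on bad edges. It is then incident to at least $b_v2^{k_v}/4$ bad edges, which is at least $1/24$ of the number of edges it owns. Hence the number of dropped edges is at most $6K2^{k_0}m$ plus $49$ times the number of bad edges. This proves the claim for the low mode. If no node errs, then all dropped edges lie inside $U_{k_0}$, where degrees are at most $6K2^{k_0}$. This proves it for the high mode.
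\end{proof}

The next lemma matches nodes that have a large surplus of neighbors. Their failure probability has to be small enough to pay for the edges assigned to them, although each neighbor wakes up only $O(1)$ times.

\begin{lemma}\label{lem:hubs}
Suppose Lemma~\ref{lem:levels} was run on a bipartite graph, with capacity $K$ on one side and capacity $1$ on the other. Call the tight nodes of the first side \emph{hubs}. In $O(\log\log n)$ further rounds, we can compute a matching that misses each hub $v$ with probability $O(2^{-k_v})$. In the high mode it covers all hubs, w.h.p. The cost is $O(m)$ in expectation and $O(m+\log^3n)$ w.h.p.
\end{lemma}
\begin{proof}
Call the nodes of the second side \emph{clients}, and ignore edges of weight $0$. There are $\lceil\log\log n\rceil$ stages. Each client picks at most one stage, choosing stage $i\ge1$ with probability $2^{-i}$, and is awake only in that stage. Initially all hubs are \emph{competing}, and a hub is awake while it competes.

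In stage $i$, let $Y_u$ be the total weight of the edges from client $u$ to competing hubs. Each client $u$ of this stage announces $Y_u$. If $Y_u>0$, it makes one offer, choosing the competing hub $v$ with probability $x_{uv}/Y_u$. Each competing hub $v$ computes its expected number of offers,
\[
\lambda_v=\sum_{u\text{ in stage }i}x_{uv}/Y_u.
\]
If it receives offers, it accepts one. Otherwise, it continues to compete if $\lambda_v\ge3$, and gives up if $\lambda_v<3$.

Condition on the clients' choices of stages and on the past. A set $J$ of competing hubs receives no offer with probability at most $\exp(-\sum_{v\in J}\lambda_v)$. So all hubs of $J$ continue with probability at most $e^{-3|J|}\le16^{-|J|}$. For every set $J$ of hubs, it follows that
\begin{equation}\label{eq:compete}
\Pr[\text{all hubs of $J$ compete in stage $i$}]\le16^{-(i-1)|J|}.
\end{equation}
Together with Theorem~\ref{thm:chernoff}(B), this gives both bounds on the cost.

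Fix a hub $v$ of level $k$, and a stage $i\le i^*=\min\{\lfloor k/8\rfloor,\lceil\log\log n\rceil\}$. Let $M$ be the weight of the edges from $v$ to the clients of stage $i$. Each edge weighs at most $2^{1-k}$, so $M\ge2^{-i-1}x(v)$ except with probability $2e^{-\Omega(2^{k-i})}$.

Let $Z=\sum_ux_{uv}Y_u$, where the sum is over all clients. A hub $v'$ contributes $\sum_ux_{uv}x_{uv'}$ to $Z$ if it competes in stage $i$. Each of these coefficients is at most $2^{1-k}\cdot9K$, and they sum to at most $9x(v)$. By~\eqref{eq:compete} and Theorem~\ref{thm:chernoff}(B), we have $Z\le18\cdot16^{1-i}x(v)$ except with probability $e^{-\Omega(2^k/16^i)}$.

If both bounds hold and $v$ competes in stage $i$, then the Cauchy--Schwarz inequality and $x(v)\ge K/2=1152$ give
\[
\lambda_v\ge\frac{M^2}{Z}\ge\frac{4^i\,x(v)}{1152}\ge4^i.
\]
If this holds for all $i\le i^*$, then $v$ does not give up in these stages. The probability that $v$ has $\lambda_v\ge4^{i^*}$ in stage $i^*$ and still receives no offer is at most $\exp(-4^{i^*})$. So $v$ stays unmatched with probability at most $O(k)\exp(-\Omega(2^{k/2}))+\exp(-4^{i^*})$. Since $k=O(\log n)$, this is $O(2^{-k})$. For $k\ge10\log\log n$, it is $e^{-\Omega(\log^2n)}$.
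\end{proof}

\begin{lemma}\label{lem:shrink}
There is a constant $\beta>0$ with the following property. In an $m$-node graph of maximum degree at most $\Delta$, we can compute a matching and a set $U'$ of unmatched nodes in $O(\log\Delta+\log\log n)$ rounds, with $O(\log\log n)$ awake rounds per node. Call an edge \emph{deferred} if both its endpoints are unmatched and at least one is outside $U'$.
\begin{itemize}
\item In the high mode, w.h.p., the cost is $O(m+\log^3n)$, we have $|U'|\le(1-\beta)m+\log^2n$, and every node has $O(\log^{10}n)$ deferred edges.
\item In the low mode, $\E|U'|\le(1-\beta)m$, and the expected cost and the expected number of deferred edges are $O(m)$.
\end{itemize}
\end{lemma}
\begin{proof}
The algorithm has three steps.
\begin{enumerate}
\item Run Lemma~\ref{lem:levels} with all capacities $1$, and let $C$ be the set of tight nodes. Round the fractional matching $x/9$ as in Lemma~\ref{lem:round}.
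\item Let $C'$ and $I$ be the sets of unmatched nodes inside and outside $C$. Run Lemma~\ref{lem:levels} on the bipartite graph between them, with capacity $K$ on $C'$ and capacity $1$ on $I$. Let $I'$ be the set of tight nodes of $I$.
\item Run Lemma~\ref{lem:hubs}. Let $U'$ be the set of nodes of $C'\cup I'$ that are still unmatched.
\end{enumerate}
The total weight in step 2 is at most $9K|C|$. Hence $|I'|\le18K|C|$ and $|U'|\le19K|C|$. If $|C|\le m/(38K)$, then $|U'|\le m/2$. Otherwise, by Lemma~\ref{lem:round}(A) and Theorem~\ref{thm:mcd}, step 1 matches $\Omega(m)$ nodes, both in expectation and with probability $1-2e^{-\Omega(m)}$. This proves the bounds on $|U'|$; the one for the high mode is trivial if $m\le\log^2n$.

A deferred edge has an endpoint in $I\setminus I'$. If its other endpoint is in $I$, it was dropped in step 1. Otherwise, in step 2 it was either dropped or assigned to a hub that stayed unmatched. In the high mode there is no such hub, w.h.p. In the low mode, the expected number of edges assigned to such hubs is at most $\sum_v6K2^{k_v}\cdot O(2^{-k_v})=O(m)$. Lemmas~\ref{lem:levels} and~\ref{lem:hubs} bound the dropped edges and the cost.
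\end{proof}

\subsection{Graphs of Low Degree}\label{sec:low}
We follow the shattering approach~\cite{BEPS}. As in~\cite{GP23}, we build spanning trees of the remaining components and use them to select one of many parallel executions, an idea from~\cite{G19}. To stay within $O(\log n)$ rounds, we show that these components contain no long paths at all.

\begin{lemma}\label{lem:low}
In a graph of maximum degree $\poly(\log n)$, we can compute a matching that is maximal w.h.p., in $O(\log n)$ rounds and with $O((\log\log n)^2)$ awake rounds per node.
\end{lemma}
\begin{proof}
Let $d=\poly(\log n)$ be a power of two that bounds the degrees.

\paragraph{Shattering}
Start with $x_e=1/d$ for all edges, and run $\lceil(\log\log n)^2\rceil+\log d$ iterations with all nodes awake. In an iteration, a node is \emph{full} if its load on the remaining edges exceeds $1/2$. We round $x$ as in Lemma~\ref{lem:round}, remove the matched nodes, and double the weight of each remaining edge that had no full endpoint. Loads stay at most $1$, and an edge is doubled at most $\log d$ times.

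Fix $j$ disjoint edges, and let $y_t$ be the number of them that have a full endpoint in iteration $t$. Given the past, they all survive this iteration with probability at most $e^{-y_t/64}$, by Lemma~\ref{lem:round}(B). So the indicator that they all survive $t$ iterations, multiplied by $e^{(y_1+\dots+y_t)/64}$, is a supermartingale. If they survive to the end, then $\sum_ty_t\ge j(\log\log n)^2$. This therefore has probability at most $e^{-j(\log\log n)^2/64}$.

Call two edges \emph{close} if they have endpoints at distance at most $2$. There are at most $n^2d^{O(j)}$ sets of $j$ edges that are connected under closeness. For a suitable $j=O(\log n/(\log\log n)^2)$, a union bound shows that w.h.p.\ no such set of disjoint edges survives. Any maximal matching of a connected graph is connected under closeness. So each remaining component has a maximal matching with fewer than $j$ edges, and thus a vertex cover with fewer than $2j$ nodes. It follows that the component has $\poly(\log n)$ nodes, and that each of its simple paths has at most $\ell=4j$ edges.

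\paragraph{Spanning Trees}
We maintain a partition of each component into rooted trees, starting from single nodes. Every node knows its root, parent, and depth, and depths never exceed $\ell$. A broadcast or convergecast in all trees takes $O(\ell)$ rounds, and a node wakes up only in the $O(1)$ rounds that belong to its depth~\cite{BM}. Call this, or one round of exchange between neighbors, an \emph{operation}.

In one iteration, each tree that does not span its component picks an edge to another tree, its \emph{target}. The resulting graph on the trees has out-degree at most one. So the Cole--Vishkin algorithm~\cite{CV} colors it properly with $O(1)$ colors in $O(\log^*n)$ operations. For each color in turn, the unpaired trees of that color propose to their targets, and each unpaired target accepts one proposal. Afterwards, the target of every unpaired tree is paired.

We first attach each accepted proposer to its target, and then each unpaired tree to its target. To attach a tree through its chosen edge, one convergecast reverses the path from that edge to the old root and assigns the new depths along it. One broadcast then updates the other nodes. In every unfinished component, the number of trees at least halves.

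So $O(\log\log n\cdot\log^*n)$ operations yield spanning trees. They take $O(\ell\log\log n\cdot\log^*n)=O(\log n)$ rounds.

\paragraph{Finishing}
Run $\Theta(\log n)$ independent executions in parallel, each consisting of $O(\log\log n)$ iterations of Lemma~\ref{lem:ii}. Their messages fit into $O(\log n)$ bits together. A component has $\poly(\log n)$ edges, so each execution finds a maximal matching of it with probability at least $1/2$. W.h.p., some execution succeeds in every component. Each node checks all executions locally, a convergecast computes the bitwise AND of the outcomes, and the root broadcasts the index of a successful execution.
\end{proof}

\subsection{Wrap Up}
\begin{proof}[Proof of Theorem~\ref{thm:mm}]
The algorithm has three parts.

\emph{Part I.} Let $V_0=V$ and $\Delta_0=n$. While $\Delta_i\ge\log^{C_2}n$, run Lemma~\ref{lem:degree} on $G[V_i]$, and then run Lemma~\ref{lem:shrink} in the high mode on the unmatched nodes of $V_i$. Set $V_{i+1}=U'$ and $\Delta_{i+1}=\Delta_i^{1-\gamma}$. Nodes outside $V_{i+1}$ sleep until the end of the part.

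There are $O(\log\log n)$ iterations, so each node is awake for $O((\log\log n)^2)$ rounds. The number of rounds is $\sum_iO(\log\Delta_i)=O(\log n)$. W.h.p., $|V_i|\le(1-\beta)^in+O(\log^2n)$ for all $i$, so the cost is $O(n)$. An edge between two unmatched nodes either lies inside the last set $V_i$ or was deferred in some iteration. Hence the unmatched nodes of $G$ induce a graph of maximum degree at most some fixed $d=\poly(\log n)$.

\emph{Part II.} All nodes wake up and exchange their status. Starting from all unmatched nodes, apply Lemma~\ref{lem:shrink} in the low mode $O(\log\log n)$ times, each time to the set $U'$ of the previous application. The expected sizes of these sets decrease geometrically, and the last one is at most $n/d$. So the expected cost is $O(n)$. The expected number of edges between unmatched nodes, whether deferred or inside the last set, is also $O(n)$.

All nodes now exchange their status again, and we run $O(\log\log n)$ iterations of Lemma~\ref{lem:ii} on these edges. A node goes to sleep once it has no edges left. The expected number of edges decreases geometrically from $O(n)$. So the expected cost is $O(n)$, and in expectation $O(n/\log n)$ nodes keep an edge. The whole part takes $O((\log\log n)^2)$ rounds on a graph of maximum degree $d$. By Corollary~\ref{cor:local}, the bounds on its cost and on the number of remaining nodes hold w.h.p.

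\emph{Part III.} Run Lemma~\ref{lem:low} on the $O(n/\log n)$ nodes that still have an edge. This has cost $o(n)$ and makes the matching maximal, w.h.p.

The output is a matching in every execution. To make the algorithm Las Vegas, we wake all nodes once more and repeat Lemma~\ref{lem:ii} on any remaining edges until none is left. W.h.p.\ there are none to begin with.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:apx}]
The endpoints of a maximal matching form a $2$-approximate vertex cover. For matching, we use the reduction of~\cite[Section 4]{GP22}. For constant $\eps>0$, it computes a $(1+\eps)$-approximation in expectation using $2^{O(1/\eps)}$ calls to a constant-factor approximation algorithm on bipartite subgraphs, and a constant number of other rounds. A maximal matching is a $2$-approximation, so Theorem~\ref{thm:mm} can serve each call.
\end{proof}

\section{Conclusion}
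Both MIS and maximal matching can be solved in $O(\log n)$ rounds, with nodes awake for $O(1)$ rounds on average and $O((\log\log n)^2)$ rounds in the worst case. In both algorithms, the square arises mainly from $O(\log\log n)$ phases with $O(\log\log n)$ awake rounds each. We leave open whether either problem admits $O(\log\log n)$ worst-case awake complexity within $O(\log n)$ rounds.

\end{document}
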